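\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Cops and Robbers on graphs of bounded diameter:\\ a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hosseini, Knox and Mohar bounded the cop number of an $n$-vertex graph of diameter $d\ge 3$ by $n^{1-\frac{2}{2\lceil\log d\rceil+1}+o(1)}$. Erde recently lowered the exponent to $\frac12+o(1)$ for every fixed $d$, using information theory. We prove both results by an elementary count of pairs of walks, which takes two short inductions and a greedy choice. The argument gives the bound $O(d\sqrt n\,\log n\log\log n)$ and applies to digraphs as well.
\end{abstract}

\section{Introduction}

Cops and Robbers, which goes back to Nowakowski and Winkler \cite{nowakowski} and to Quilliot \cite{quilliot}, is a game of perfect information on a connected graph $G$. A team of cops is placed on the vertices, possibly several on the same one, and then the robber picks a vertex. The two sides take turns, with the cops starting. In their turn, each cop steps to a neighbor or stays where he is, and the robber has the same options in his turn. The cops win if one of them ever ends his move on the robber's vertex. The \emph{cop number} $c(G)$ is the least number of cops that can force a win.

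Meyniel conjectured that $c(G)=O(\sqrt n)$ for connected graphs of order $n$. Lu and Peng \cite{lu-peng} and Scott and Sudakov \cite{scott-sudakov} approached this problem by placing the cops at random and directing them by Hall's Theorem. Hosseini, Knox and Mohar \cite{hkm} added repeated rounds of ``real and imaginary cops'' to that method and obtained the following result. (We write $\log$ for the binary logarithm and $\ln$ for the natural one.)

\begin{theorem}[\cite{hkm}]\label{thm:hkm}
If $G$ has order $n$ and diameter $d\ge3$, then $c(G)\le n^{1-\frac{2}{2\lceil\log d\rceil+1}+o(1)}$.
\end{theorem}

The condition $d\ge3$ is not written in their statement, but it is necessary. For $d=1$ the exponent would be negative. For $d=2$ it would be $\frac13$, whereas some graphs of diameter two need $\Omega(\sqrt n)$ cops \cite{bonato-burgess}. For $d=3$, the exponent is improved in \cite{hkm} from $\frac35$ to $\frac47$.

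A much stronger bound was found recently by Erde \cite{erde}, who deduced from it that $c(G)=O(n^{3/4}\log n)$ for all connected graphs.

\begin{theorem}[\cite{erde}]\label{thm:erde}
If $G$ has order $n$, diameter $d$ and maximum degree $\Delta$, then $c(G)=O\bigl(d\sqrt n\,\log n\,\log(\Delta+1)\bigr)$.
\end{theorem}

Erde reports that Geneson independently obtained essentially the same general bound by similar methods; we have not seen that work.

Our Theorem \ref{main} is Theorem \ref{thm:erde} with $\log\log n$ in place of $\log n$, and its proof is self-contained. Theorem \ref{thm:hkm} follows, even with an absolute constant factor in place of $n^{o(1)}$; see Corollary \ref{cor:hkm}. In the last section we observe that the same proof works for digraphs (Theorem \ref{thm:dir}).

The outer plan of the proof is Erde's. One shows that, in any set of possible walks of the robber whose length is a suitable multiple of $d$, a single cop can catch a proportion $\Omega(n^{-1/2})$. Then one adds cops greedily until no walk is left. The difficulty lies in the first step. In \cite{erde}, the cop runs backwards along a randomly updated forecast of the robber's route. He is analyzed by means of Kullback--Leibler divergence, the data-processing inequality and an average over the anti-diagonals of a matrix of conditional mutual informations.

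We replace that step by a symmetry between cop and robber. If two sets of walks often end at the same vertex, then a cop using one of them can often catch a robber using the other (Lemma \ref{lem:swap}). No randomness is needed, and the cop's strategy never has to be described. This lemma was suggested by the conservation law for directed information \cite{massey}, and it is similar in form to the square-root bound of Goldreich, Goldwasser and Linial \cite{ggl} on the influence of a player in a two-party protocol. Neither result is used below.

\section{One cop against many walks}

Let $G$ be a connected graph of order $n\ge3$ and diameter $d$. A \emph{walk} of length $t$ is a sequence $w_0w_1\dots w_t$ of vertices in which consecutive terms are equal or adjacent. A \emph{bundle} is a nonempty set of walks that have the same length and the same first vertex, called the \emph{root}.

Suppose that a single cop knows that the robber will follow a walk from a bundle $X$, but does not know which one, and let the robber move first. Formally, a \emph{strategy from $v$} assigns to each walk $w_0\dots w_t$ in $X$ a walk $c_0\dots c_t$ with $c_0=v$, in such a way that each $c_s$ depends only on $w_0,\dots,w_s$. The strategy \emph{catches} the walk if $c_t=w_t$. Let $f(v,X)$ be the largest number of walks of $X$ caught by one strategy from $v$, and let
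\[
f(X)=\min_{v\in V(G)} f(v,X).
\]

Group the walks of $X$ according to their first $s$ steps, and then delete these steps. Each group becomes a bundle of length $t-s$. We call these bundles $X_1,X_2,\dots$, one for each group, the \emph{branches of $X$ after $s$ steps}. Once the robber has made $s$ steps, the cop knows the branch and can play optimally against it. We use this in two ways.

First, let $s=1$ and let $u_1,u_2,\dots$ be any vertices that can be reached from $v$ in one move. A cop at $v$ can move to $u_i$ when he sees that the branch is $X_i$. Hence
\begin{equation}\label{eq:one}
\sum_i f(u_i,X_i)\le f(v,X).
\end{equation}
Second, let $s=d$ and let $u$ be any vertex. Wherever the cop starts, he can be at $u$ after exactly $d$ moves. Hence
\begin{equation}\label{eq:d}
\sum_i f(X_i)\le\sum_i f(u,X_i)\le f(X).
\end{equation}

For bundles $X$ and $Y$ of equal length, let $m(X,Y)$ be the number of pairs in $X\times Y$ whose two walks end at the same vertex. If $X_i$ and $Y_j$ are the branches of $X$ and $Y$ after the same number of steps, then $m(X,Y)=\sum_{i,j}m(X_i,Y_j)$. The next lemma is the key to the proof.

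\begin{lemma}\label{lem:swap}
If $X$ and $Y$ are bundles of equal length with roots $x$ and $y$, then
\[
m(X,Y)\le f(y,X)\,f(x,Y).
\]
\end{lemma}

\begin{proof}
We use induction on the length. For length $0$, both sides are $1$ if $x=y$, and $0$ otherwise. For positive length, let $X_i$ and $Y_j$ be the branches after one step, with roots $x_i$ and $y_j$. By induction,
\[
m(X,Y)\le\sum_{i,j}f(y_j,X_i)\,f(x_i,Y_j)\le\Bigl(\sum_i\max_j f(y_j,X_i)\Bigr)\Bigl(\sum_j\max_i f(x_i,Y_j)\Bigr).
\]
Every $y_j$ can be reached from $y$ in one move, so the first factor is at most $f(y,X)$ by \eqref{eq:one}. In the same way, the second is at most $f(x,Y)$.
\end{proof}

\subsection{Starting from an arbitrary vertex}

In Lemma \ref{lem:swap} the cop has to start at the root of the other bundle. An arbitrary start may cost a factor of $n$, but every further $d$ steps replace this loss by its square root.

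\begin{lemma}\label{lem:root}
Let $k\ge1$ and $\lambda_k=n^{2/2^k}$. If $X$ and $Y$ are bundles of length $kd$, then
\[
m(X,Y)\le\lambda_k\,f(X)\,f(Y).
\]
\end{lemma}

\begin{proof}
Let $k=1$. The cop can simply walk to any given vertex, so at most $f(X)$ walks of $X$ and at most $f(Y)$ walks of $Y$ end there. Thus $m(X,Y)\le nf(X)f(Y)$.

For $k\ge2$, let $X_i$ and $Y_j$ be the branches after $d$ steps, with roots $x_i$ and $y_j$. Lemma \ref{lem:swap} and the induction hypothesis give
\[
m(X_i,Y_j)\le f(y_j,X_i)\,f(x_i,Y_j)\qquad\text{and}\qquad m(X_i,Y_j)\le\lambda_k^2\,f(Y_j)\,f(X_i).
\]
Taking the geometric mean of these bounds and using $\sqrt{ab}\le\frac12(a+b)$, we get
\[
m(X_i,Y_j)\le\frac{\lambda_k}{2}\Bigl(f(y_j,X_i)\,f(Y_j)+f(x_i,Y_j)\,f(X_i)\Bigr).
\]
Now sum over $i$ and $j$. Two applications of \eqref{eq:d} show that
\[
\sum_j f(Y_j)\sum_i f(y_j,X_i)\le f(X)\sum_j f(Y_j)\le f(X)\,f(Y),
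\]
and by symmetry the sum of the second terms obeys the same bound.
\end{proof}

\begin{corollary}\label{cor:fraction}
If $k=\lceil\log\log n\rceil$ and $X$ is a bundle of length $kd$, then $f(X)\ge\frac{|X|}{2\sqrt n}$.
\end{corollary}

\begin{proof}
We have $\lambda_k\le n^{2/\log n}=4$. If $a_u$ walks of $X$ end at the vertex $u$, then the Cauchy--Schwarz inequality and Lemma \ref{lem:root} yield
\[
\frac{|X|^2}{n}\le\sum_u a_u^2=m(X,X)\le4f(X)^2.\qedhere
\]
\end{proof}

\section{Graphs of bounded diameter}

We now return to the original game. The greedy argument below is the one used in \cite{erde}.

\begin{theorem}\label{main}
Let $G$ be a connected graph of order $n\ge3$, diameter $d$ and maximum degree $\Delta$, and let $k=\lceil\log\log n\rceil$. Then
\[
c(G)\le\bigl\lceil 2kd\sqrt n\,\ln(\Delta+1)\bigr\rceil .
\]
In particular, $c(G)=O(d\sqrt n\,\log n\log\log n)$.
\end{theorem}

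\begin{proof}
Let $K=\lceil 2kd\sqrt n\,\ln(\Delta+1)\rceil$ and put $K$ cops on a vertex $v$. After the robber has chosen his vertex $r$, let $W_0$ be the bundle of all walks of length $kd$ with root $r$. Then $|W_0|\le(\Delta+1)^{kd}$.

For $i=1,\dots,K$, use Corollary \ref{cor:fraction} to give the $i$th cop a strategy from $v$ that catches at least $|W_{i-1}|/(2\sqrt n)$ walks of $W_{i-1}$, and let $W_i$ consist of the remaining walks. (If $W_{i-1}$ is empty, this cop is idle and $W_i$ is empty too.) Then
\[
|W_K|\le\Bigl(1-\frac1{2\sqrt n}\Bigr)^K|W_0|<e^{-K/(2\sqrt n)}(\Delta+1)^{kd}\le1,
\]
so $W_K$ is empty.

The cops stay at $v$ in their first turn. From then on, each of them answers the robber's moves according to his strategy, for as long as it is defined. However the robber plays, his first $kd$ moves form a walk in $W_0$. This walk lies in $W_{i-1}\setminus W_i$ for some $i$, and so the $i$th cop catches him.
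\end{proof}

For every fixed $d$ we obtain $c(G)\le n^{\frac12+o(1)}$. This implies Theorem \ref{thm:hkm}, as well as the bound $n^{\frac47+o(1)}$ for diameter three. Theorem \ref{thm:hkm} also holds uniformly in $d$, in the following stronger form.

\begin{corollary}\label{cor:hkm}
There is an absolute constant $C$ such that every graph $G$ of order $n$ and diameter $d\ge3$ satisfies $c(G)\le Cn^{\tau}$, where $\tau=1-\frac{2}{2\lceil\log d\rceil+1}$.
\end{corollary}

\begin{proof}
Since $d\ge3$, we have $\tau\ge\frac35$. If $d\le n^{1/11}$, then Theorem \ref{main} gives $c(G)=O(n^{13/22}\log n\log\log n)=O(n^{3/5})$. Otherwise $1-\tau<1/\log d<11/\log n$, and hence $c(G)\le n<2^{11}n^\tau$.
\end{proof}

\section{Digraphs of bounded diameter}

On a digraph, each player either stays or moves along an arc in its given direction. The diameter is the least $d$ such that every vertex can be reached from every other by a directed path of length at most $d$. It is shown in \cite{hkm} that $\sqrt{2n}$ cops suffice for digraphs of diameter two and for bipartite digraphs of diameter three, and it is left open there whether the method for undirected graphs extends to digraphs. The cop in \cite{erde} traverses the robber's walks in reverse, which requires undirected edges. Our argument never reverses a walk.

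\begin{theorem}\label{thm:dir}
Let $D$ be a strongly connected digraph of order $n\ge3$, diameter $d$ and maximum out-degree $\Delta$, and let $k=\lceil\log\log n\rceil$. Then $c(D)\le\lceil 2kd\sqrt n\,\ln(\Delta+1)\rceil$.
\end{theorem}

\begin{proof}
Let each step of a walk either stay in place or follow an arc. The proof of Theorem \ref{main} used only three facts about the graph. The first step of any walk from $y$ is a legal move for a cop at $y$ (Lemma \ref{lem:swap}). A cop can get from any vertex to any other in $d$ moves (inequality \eqref{eq:d} and the case $k=1$ of Lemma \ref{lem:root}). At most $(\Delta+1)^t$ walks of length $t$ start at a given vertex (Theorem \ref{main}). All three facts hold in $D$.
\end{proof}

We do not know whether the logarithmic factors in Theorems \ref{main} and \ref{thm:dir} can be removed when $d$ is fixed.

\end{document}
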